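# HIGH ORDER MULTI-SCALE WALL-LAWS: OPTIMAL IMPLICIT LAWS FOR ARBITRARY ROUGHNESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study implicit wall-laws for the Poisson equation in a plane channel with a rough wall of thickness $\epsilon$. For every $n\ge1$ we construct a local boundary condition of order $n$ on a flat interface. We prove that it is well posed and that its error is $O(\epsilon^{2n+1})$ uniformly up to the interface. The source is an arbitrary smooth function, and the wall need not be periodic, ergodic, Lipschitz, or a graph. This rate is optimal, and up to a factor no other local law of order $n$ attains it. For a Poiseuille flow over a periodic wall, the setting of [D. Bresch, V. Milisic, Quart. Appl. Math., 68, 229–253, (2010)], the error is $O(\epsilon e^{-2/\epsilon})$ already for $n=1$. We also show that the implicit law of that paper converges exactly at order $\epsilon$, and not at the order $\epsilon^{3/2}$ stated there, unless the wall is straight.

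**1. Introduction.** A wall-law is a boundary condition on a flat fictitious interface that stands in for a rough no-slip wall lying below it. For periodic roughness of size $\epsilon$, the classical one is the Navier law with a constant slip length [1, 14], whose $L^2$ error is of order $\epsilon^{3/2}$. Random walls are treated in [3, 10, 12] under ergodicity assumptions, without which the Navier law may fail [11]. Boundary layers of arbitrary order have been built over periodic walls for the Poisson equation [16] and for the Stokes system [13]. Higher order laws are derived from such expansions in [13, 15]. These laws have constant coefficients, and their extra accuracy is seen only away from the wall.

Bresch and Milisic [8, 9] observed on a Poisson model that the oscillations of the first boundary layer limit averaged laws to the rate $\epsilon^{3/2}$ in the whole smooth domain. They proposed to let the law itself oscillate. Their second order *explicit* law is exponentially accurate, but it is a Dirichlet condition built from a solution computed beforehand. Their *implicit* law involves only the unknown and the cell function $\beta$:
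$$v=\epsilon\,\beta(x_1/\epsilon,0)\,\partial_2v .\tag{1.1}$$
Theorem 5.1 of [8] states an $L^2$ error $O(\epsilon^{3/2})$ for (1.1), with a constant source and a periodic Lipschitz wall. Remark 5.2 there leaves the second order case open. The sequel [6] deals with lateral boundary conditions. We know of no implicit law for this problem with a better proved rate up to the interface.

In this paper we determine the best implicit law of every order. With $w=y_2+\beta$, its left-hand side is
$$\prod_{j=1}^n\Big(1-\frac{\epsilon}{2j-1}\,\frac{w\nabla w}{|\nabla w|^2}\Big(\frac x\epsilon\Big)\cdot\nabla\Big)v ,$$
so a single cell function serves all orders. The right-hand side is a local expression in the source. Our main result, Theorem 5.2, is that this law is well posed for all $\epsilon\le1/2$, with an $L^\infty$ error $O(\epsilon^{2n+1})$. The constant depends on the wall only through its distance to the interface. In the setting of [8] the error is exponentially small (Theorem 5.3). Theorem 6.1 shows that the exponent $2n+1$ is sharp and characterizes the law.

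These results do not follow by refining (1.1). Theorem 4.1 shows that this law has the wrong effective slip length, so that the estimate of [8, Theorem 5.1] fails for every periodic wall that is not straight.

The proof uses the conformal coordinates whose imaginary part is $w$. In these coordinates a harmonic function vanishing on the wall is odd, and each factor above removes one odd power, which gains two orders. Each factor also maps one Weinstein equation to the next. This gives a maximum principle for boundary conditions of arbitrarily high order.

Several ingredients are classical. Conformal maps are used for flows along riblets in [5]. Transferring a Dirichlet condition by Taylor expansion goes back to [7]. Products of first order operators that cancel successive terms of an expansion are the idea of the Bayliss–Turkel radiation conditions [4]. The recursion between Weinstein equations belongs to the theory of [17]. Our method is two-dimensional and scalar, and we make no claim for the Stokes system or for domains with holes.

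Section 2 sets the problem and Section 3 constructs the boundary operators. Section 4 treats Robin laws, Section 5 the new laws, and Section 6 their optimality. Two technical proofs are given in the appendix.

**2. The simplified problem: a Poisson equation over a general wall.**

HYPOTHESES 2.1. *The microscopic wall is a simple continuous curve contained in $\{-1\le y_2\le-\delta\}$, where $0<\delta<1$. Along it $y_1$ tends to $-\infty$ at one end and to $+\infty$ at the other. We denote by $D$ the domain above it.*

The wall is called *periodic* if $D+(2\pi,0)=D$. We set $H=\{y_2>0\}$, $\Gamma=\partial H$, and
$$\Omega^\epsilon=\{x\in\epsilon D:\ x_2<1\},\qquad \Omega^0=\mathbb R\times(0,1),\qquad \Gamma^j=\{x_2=j\}\quad(j=0,1).$$
We write $C_b^k$ for the functions with bounded continuous derivatives up to order $k$. Given $F\in C_b^\infty(\mathbb R^2)$, let $u^\epsilon$ be the bounded solution, continuous up to the boundary, of
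$$-\Delta u^\epsilon=F\ \text{ in }\Omega^\epsilon,\qquad u^\epsilon=0\ \text{ on }\partial\Omega^\epsilon .\tag{2.1}$$
All our domains lie in a half-plane and have regular boundary points. Dirichlet problems are therefore solvable, and the maximum principle holds for bounded functions. In particular,
$$|u^\epsilon|\le\tfrac12\|F\|_\infty(1-x_2)(x_2+\epsilon).\tag{2.2}$$

All $L^2$ norms are taken on $\Omega^0_L=(-L/2,L/2)\times(0,1)$, with $L$ fixed. Suppose that the wall is periodic, $L\in2\pi\epsilon\mathbb N$, and $F$ is a constant $C$. Then uniqueness makes $u^\epsilon$ periodic, and (2.1) is the problem of [8].

Throughout, $n\ge1$, $0<\epsilon\le1/2$, $R=1/\epsilon$, and $U(y)=u^\epsilon(\epsilon y)$. Points of the plane are identified with complex numbers. The positive constants $c,K$ do not depend on $\epsilon$. In Sections 3, 5.1, 5.2 and the appendix they depend only on $n$, $\delta$ and the number of derivatives considered. A bar denotes the mean over a period of $\Gamma$. By Fourier series, a bounded $2\pi$-periodic harmonic function $\phi$ in $H$ satisfies $\phi-\overline\phi=O(e^{-y_2})$.

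**3. The boundary layer and the wall operators.**

**3.1. The cell problem.** Let $\beta$ be the bounded harmonic function in $D$ equal to $-y_2$ on the wall, and set $w=y_2+\beta$.

PROPOSITION 1. *Under hypotheses 2.1 the following hold.*

*(i) We have $\delta\le\beta\le1$. There is a conformal map $\Phi=\psi+iw$ from $D$ onto the upper half-plane, with $\psi(0)=0$, which extends to a homeomorphism of the closures.*

*(ii) On $\overline H$ we have $\partial_2w\ge c$ and $|\partial^\mu\beta|\le K(y_2+\delta)^{-|\mu|}$. The image $G=\Phi(H)$ is a supergraph $\{s+it:\ t>h(s)\}$, with $h\in C_b^\infty$ and $\delta\le h\le1$. The derivatives of positive order of $\Phi$ on $\overline H$ and of $\Phi^{-1}$ on $\overline G$ are bounded.*

*(iii) For $y\in\Gamma$ and $y'\in\overline H$, $\ |\Phi(y')-\Phi(y)-(y'-y)|\le K\log(2+|y'-y|)$.*

*(iv) If the wall is periodic, then $\Phi(y+2\pi)=\Phi(y)+2\pi$.*

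The proof is in Appendix A.1. We use $(s,t)=(\psi,w)$ as coordinates on $D$ without renaming functions.

**3.2. The operators $B_n$.** Define
$$\theta=t\,\partial_t=\frac{w\nabla w}{|\nabla w|^2}\cdot\nabla_y,\qquad T_j=1-\frac{\theta}{2j-1},\qquad B_0=1,\qquad B_n=T_n\cdots T_1 .$$
In the macroscopic variable we write $B_n^\epsilon v(x)=B_n[v(\epsilon\,\cdot)](x/\epsilon)$. Since $\theta t^m=mt^m$,
$$B_nt^{2j+1}=(-1)^n\kappa_n\binom jn t^{2j+1},\qquad \kappa_n=\frac{2\cdot4\cdots(2n)}{1\cdot3\cdots(2n-1)} .\tag{3.1}$$
In particular $B_n$ annihilates $t,t^3,\dots,t^{2n-1}$.

LEMMA 3.1. *Let $V$ be harmonic in $D\cap\{y_2<\rho\}$, vanish continuously on the wall, and satisfy $|V|\le M$. Wherever $w\le\rho/2$,*
$$|B_nV|\le\frac89\Big(\frac{2w}{\rho}\Big)^{2n+1}M .$$

*Proof.* Since $w\ge y_2$, the function $V$ is harmonic for $0<t<\rho$. It extends by odd reflection to $|t|<\rho$. Expanding it in the disc of centre $(s,0)$ and radius $\rho$ gives
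$$V(s,t)=\sum_{j\ge0}c_j(s)t^{2j+1},\qquad |c_j|\le2M\rho^{-2j-1}.$$
Let $q=t/\rho\le1/2$. By (3.1),
$$|B_nV|\le2M\kappa_n\sum_j\binom jnq^{2j+1}=\frac{2M\kappa_nq^{2n+1}}{(1-q^2)^{n+1}}\le\frac{4\kappa_n}{3^{n+1}}(2q)^{2n+1}M .$$
The factor $4\kappa_n3^{-n-1}$ equals $8/9$ for $n=1$ and decreases with $n$. □

**3.3. The source correctors.** The Green function of $D$ is
$$\mathcal G(y,y')=\frac1{2\pi}\log\left|\frac{\Phi(y)-\overline{\Phi(y')}}{\Phi(y)-\Phi(y')}\right| ,$$
where the bar is complex conjugation. It is positive and bounded by the Green function of $\{y_2>-1\}$. We write $\mathcal G\varphi=\int_D\mathcal G(\cdot,y')\varphi(y')\,dy'$. For $y\in\Gamma$ we set
$$N(y,y')=B_n[\mathcal G(\cdot,y')](y),\qquad r=|y'-y| .$$

LEMMA 3.2. *For $y'\in D$ with $r\ge\delta/4$ and every $k\ge0$, we have $|\partial_{y_1}^kN|\le Kr^{-2n-1}$. If moreover $y'\in H$, then*
$$N(y,y')=-\frac{\kappa_nw(y)^{2n+1}}{(2n+1)\pi}\operatorname{Im}(y'-y)^{-2n-1}+O\big(r^{-2n-2}\log(2+r)\big).\tag{3.2}$$

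The proof is in Appendix A.2. Let $\eta_y$ be a smooth function of $r$, equal to $1$ for $r\le\delta/3$ and to $0$ for $r\ge\delta/2$. For $\varphi$ smooth on $\{r\le\delta/2\}$ and of growth $O(r^{2n-2})$, define
$$\mathcal N_y\varphi=B_n[\mathcal G(\eta_y\varphi)](y)+\int_D(1-\eta_y)\,N(y,y')\,\varphi(y')\,dy' .\tag{3.3}$$
The integral converges absolutely, and the result does not depend on the cut-off. By interior estimates, the first term is at most $K\|\varphi\|_{C^n(\{r\le\delta/2\})}$. If $\varphi$ is bounded and vanishes for large $y_2'$, then $\mathcal N_y\varphi=B_n[\mathcal G\varphi](y)$.

For $|\mu|\le2n-2$ we define the source correctors, which depend on $n$, and the source term of the law:
$$g_\mu(y_1)=\frac1{\mu!}\,\mathcal N_y\big[(\cdot-y)^\mu\big],\qquad \mathcal S^\epsilon_nF(x_1)=\sum_{|\mu|\le2n-2}\epsilon^{2+|\mu|}\,g_\mu\Big(\frac{x_1}\epsilon\Big)\,\partial^\mu F(x_1,0).$$
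Here $(\cdot-y)^\mu$ is the real monomial of multi-index $\mu$. Freezing the cut-off locally in $y$ and differentiating (3.3) with the help of Lemma 3.2, we see that $g_\mu\in C_b^\infty(\mathbb R)$. These functions depend only on the wall, and they are periodic when the wall is.

PROPOSITION 2. *Under hypotheses 2.1, on $\Gamma^0$,*
$$|B_n^\epsilon u^\epsilon-\mathcal S_n^\epsilon F|\le K\epsilon^{2n+1}\|F\|_{C_b^{2n}} .$$

*Proof.* Assume $\|F\|_{C^{2n}_b}=1$, and let $\varphi(y')=F(\epsilon y')\mathbf 1_{\{y_2'<R\}}$. Comparison with the half-plane gives $|\mathcal G\varphi|\le(R+1)^2/2$. It also shows, by dominated convergence, that $\mathcal G\varphi$ vanishes continuously on the wall. Hence $V=U-\epsilon^2\mathcal G\varphi$ satisfies the assumptions of Lemma 3.1 with $\rho=R$ and $M=K$. So $|B_nV|\le K\epsilon^{2n+1}$ on $\Gamma$.

Fix $y\in\Gamma$ and set
$$p_m(y')=\sum_{|\mu|=m}\partial^\mu F(\epsilon y)\frac{(y'-y)^\mu}{\mu!},\qquad E=\varphi-\sum_{m\le2n-2}\epsilon^mp_m .$$
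It remains to show that $|\mathcal N_yE|\le K\epsilon^{2n-1}$. By Taylor's formula,
$$E=\epsilon^{2n-1}p_{2n-1}+O\big((\epsilon r)^{2n}\big)\quad(r<R),\qquad E=O\big((\epsilon r)^{2n-2}\big)\quad(r\ge R).$$

*Near $y$.* Since $n\le2n-1$, the $C^n$ norm of $E$ on $\{r\le\delta/2\}$ is $O(\epsilon^{2n-1})$. This bounds the first term of (3.3).

*Far from $y$.* The region $r\ge R$ contributes at most $K\epsilon^{2n-2}\int_R^\infty r^{-2}dr=K\epsilon^{2n-1}$.

*The rough layer.* For $y_2'<0$ and $r<R$ the integrand is $O(\epsilon^{2n-1}(1+r)^{-2})$. This is integrable over a strip of width one.

*The half-disc.* Consider finally $y'\in H$ with $r<R$. The Taylor remainder contributes at most $K\epsilon^{2n}R$. The remainder in (3.2), multiplied by $\epsilon^{2n-1}p_{2n-1}$, contributes at most
$$K\epsilon^{2n-1}\int_{\delta/3}^\infty r^{-2}\log(2+r)\,dr .$$
The product of the two leading terms integrates to zero on every half-circle $y'=y+re^{i\alpha}$. Indeed, on such a half-circle $p_{2n-1}$ is a combination of the $e^{ij\alpha}$ with $j$ odd and $|j|\le2n-1$. For these $j$,
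$$\int_0^\pi e^{ij\alpha}\sin((2n+1)\alpha)\,d\alpha=0 .$$
As $\eta_y$ is radial, this ends the proof. □

**4. Robin wall-laws.** In this section the wall is periodic and $F\equiv C\neq0$. For a smooth positive $2\pi$-periodic function $a$, let $v_a$ be the $2\pi\epsilon$-periodic solution of
$$-\Delta v_a=C\ \text{ in }\Omega^0,\qquad v_a=0\ \text{ on }\Gamma^1,\qquad v_a=\epsilon\,a(x_1/\epsilon)\,\partial_2v_a\ \text{ on }\Gamma^0 .$$

THEOREM 4.1. *(i) Let $a=\beta(\cdot,0)$, which is the law (1.1). Unless the wall is a straight line, there is $\lambda>0$ such that*
$$\|u^\epsilon-v_a\|_{L^2(\Omega_L^0)}=\frac{|C|}2\sqrt{\frac L3}\;\lambda\,\epsilon+O(\epsilon^{3/2}).$$
*(ii) Let $a=\beta/(1+\partial_2\beta)$ on $\Gamma$. Then $\|u^\epsilon-v_a\|_{L^\infty(\Omega^0)}\le K\epsilon^2$.*

*Proof.* By the Lax–Milgram theorem there is a unique periodic harmonic function $\phi$ in $H$, of finite energy per period, with $\phi=a(1+\partial_2\phi)$ on $\Gamma$. It is smooth and bounded. Let $u^0=\frac C2x_2(1-x_2)$. We claim that, uniformly in $\Omega^0$,
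$$\begin{aligned}u^\epsilon&=u^0+\tfrac{C\epsilon}2\big(\beta(x/\epsilon)-\overline\beta x_2\big)+O(\epsilon^2),\\ v_a&=u^0+\tfrac{C\epsilon}2\big(\phi(x/\epsilon)-\overline\phi x_2\big)+O(\epsilon^2).\end{aligned}\tag{4.1}$$
Both remainders are harmonic, and exponentially small on $\Gamma^1$. The first is $O(\epsilon^2)$ on the rough wall. The second, $z$, satisfies $z-\epsilon a\partial_2z=-\frac C2\epsilon^2a\overline\phi$ on $\Gamma^0$. The maximum principle gives (4.1).

In case (ii), $a$ is positive by Proposition 1 and $\phi=\beta$, which proves the estimate.

In case (i), set $\lambda=\overline\beta-\overline\phi=\overline a-\overline\phi$. By (4.1),
$$u^\epsilon-v_a=\tfrac{C\epsilon}2\lambda(1-x_2)+O(\epsilon e^{-x_2/\epsilon}+\epsilon^2).$$
It remains to see that $\lambda>0$. Put $q=1+\partial_2\phi$ on $\Gamma$ and $\mathcal E=\frac1{2\pi}\int_0^{2\pi}\!\int_0^\infty|\nabla\phi|^2$. Then $aq=\phi$, and Green's formula gives $\overline{aq^2}=\overline{\phi q}=\overline\phi-\mathcal E$. Expanding the mean of $a(q-1)^2$, we get
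$$\lambda=\mathcal E+\overline{a(\partial_2\phi)^2}.$$
If $\lambda=0$, then $\phi$ is constant, and so is $a$. Hence $\beta$ is constant in $H$, and by analyticity in $D$. Thus $y_2$ is constant on the wall. □

REMARK 4.1. *The proof of [8, Theorem 5.1] bounds $\|\nabla(u^\epsilon-u^1)\|_{L^2}$ by $K\epsilon$, where $u^1$ is the averaged approximation. This norm is of order $\epsilon^{1/2}$, because it contains the gradient of $\epsilon\beta(x/\epsilon)$. The fact that an oscillating slip length acts as less than its mean is known for patterned surfaces, see e.g. [2].*

**5. Implicit multi-scale wall-laws.** The law of order $n$ is the following problem: find $\Upsilon^n_\epsilon$ such that
$$\begin{cases}-\Delta\Upsilon_\epsilon^n=F&\text{in }\Omega^0,\\ B_n^\epsilon\Upsilon_\epsilon^n=\mathcal S_n^\epsilon F&\text{on }\Gamma^0,\\ \Upsilon_\epsilon^n=0&\text{on }\Gamma^1.\end{cases}\tag{5.1}$$
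For $n=1$ the condition on $\Gamma^0$ is an oblique Robin condition, with coefficients evaluated at $(x_1/\epsilon,0)$:
$$\Upsilon=\epsilon\beta\,\frac{\partial_1\beta\,\partial_1\Upsilon+(1+\partial_2\beta)\,\partial_2\Upsilon}{(\partial_1\beta)^2+(1+\partial_2\beta)^2}+\epsilon^2g_0F .$$

**5.1. Existence and uniqueness.** We begin with a maximum principle in the half-plane.

LEMMA 5.1. *Every harmonic function $v\in C_b^n(\overline H)$ satisfies*
$$\sup_H|v|\le\sup_H|B_nv|=\sup_\Gamma|B_nv| .$$
*For every $g\in C_b^\infty(\Gamma)$ there is a harmonic function $v\in C_b^\infty(\overline H)$ with $B_nv=g$ on $\Gamma$.*

*Proof.* We work in $G$, with the Weinstein operators
$$L_j=\partial_s^2+\partial_t^2-\frac{2j}t\,\partial_t=\partial_s^2+t^{-2}\theta(\theta-2j-1).$$
From $\theta\,t^{-2}=t^{-2}(\theta-2)$ we obtain
$$T_jL_{j-1}=L_jT_j .\tag{5.2}$$
Moreover $L_n(s^2+t^2)=4-4n\le0$. Adding a small multiple of $s^2+t^2$ gives the following comparison principle, for $Z$ continuous on $\overline G$ and bounded below:
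$$L_nZ\le0\text{ in }G\ \text{ and }\ Z\ge0\text{ on }\partial G\quad\Longrightarrow\quad Z\ge0\text{ in }G.\tag{5.3}$$

*The estimate.* Let $Z_j=B_jv$ for $j\le n$. These functions are bounded, because $t^k\partial_t^kv$ is bounded for large $t$ by interior estimates. By (5.2), $L_nZ_n=0$, so (5.3) gives the equality in the statement.

The relation $T_jZ_{j-1}=Z_j$ reads $\partial_t(t^{1-2j}Z_{j-1})=-(2j-1)t^{-2j}Z_j$. Since $G$ is a supergraph, we may integrate it up to $t=\infty$:
$$Z_{j-1}(s,t)=(2j-1)\int_1^\infty\xi^{-2j}Z_j(s,\xi t)\,d\xi .\tag{5.4}$$
The right-hand side is an average with respect to a probability measure. Hence $\sup|Z_{j-1}|\le\sup|Z_j|$ for each $j$, which proves the inequality.

*Existence.* The operator $L_n$ has coefficients in $C_b^\infty(\overline G)$ and no zeroth order term. Exhaustion, the maximum principle and Schauder estimates give $Z_n\in C_b^\infty(\overline G)$ with $L_nZ_n=0$ and $Z_n=g$ on $\partial G$.

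Define $Z_{n-1},\dots,Z_0$ by (5.4), so that $T_jZ_{j-1}=Z_j$. Derivatives in $s$ pass under the integral, and
$$\partial_tZ_{j-1}=(2j-1)(Z_{j-1}-Z_j)/t .$$
By induction all $Z_j$ belong to $C_b^\infty(\overline G)$.

If $L_jZ_j=0$, then (5.2) gives $T_j(L_{j-1}Z_{j-1})=0$. So $L_{j-1}Z_{j-1}$ is a function of $s$ times $t^{2j-1}$. Being bounded, it vanishes. Thus $v=Z_0$ is harmonic and $B_nv=Z_n$. □

We now pass to the strip $S=\{0<y_2<R\}$.

PROPOSITION 3. *For $g\in C_b^\infty(\Gamma)$ there is a unique harmonic function $e\in C_b^n(\overline S)$ with $e=0$ on $\{y_2=R\}$ and $B_ne=g$ on $\Gamma$. It belongs to $C_b^\infty(\overline S)$.*

*Moreover $e=e_1+e_2$, where $e_1\in C_b^n(\overline H)$ is harmonic, and $e_2$ is harmonic in $D\cap\{y_2<R\}$ and vanishes on the wall. Each of $|e_1|$, $|B_ne_1|$, $|e_2|$ is at most $9\|g\|_\infty$. In particular $\|e\|_\infty\le18\|g\|_\infty$.*

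*Proof.* For $\varphi\in C_b(\mathbb R)$, let $\mathcal R\varphi$ be the bounded harmonic function in $D\cap\{y_2<R\}$ equal to $0$ on the wall and to $\varphi$ on $\{y_2=R\}$. Comparison with $w/R$ and Lemma 3.1 give
$$|\mathcal R\varphi|\le\tfrac12\|\varphi\|_\infty,\qquad|B_n\mathcal R\varphi|\le\tfrac89\|\varphi\|_\infty\qquad\text{on }\Gamma .\tag{5.5}$$
By interior estimates, $\mathcal R\varphi$ belongs to $C_b^\infty$ on $\{0\le y_2\le1\}$.

*The estimate.* Let $e$ be a solution. Given $\varphi$, let $e_1$ be the Poisson integral in $H$ of $(e-\mathcal R\varphi)|_\Gamma$. By (5.5), the map $\varphi\mapsto-e_1(\cdot,R)$ is a contraction of $C_b(\mathbb R)$. Take its fixed point $\varphi$ and set $e_2=\mathcal R\varphi$.

Then $e_1+e_2=e$ on $\partial S$, hence in $S$. In particular $e_1\in C_b^n(\overline H)$. By Lemma 5.1 and (5.5),
$$\|e_2\|_\infty=\|\varphi\|_\infty\le\|e_1\|_\infty\le\|B_ne_1\|_\infty\le\|g\|_\infty+\tfrac89\|\varphi\|_\infty .$$
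This gives the three bounds, and uniqueness.

*Existence.* Given $\varphi$, let now $e_1$ be the function provided by Lemma 5.1 for the datum $g-B_n\mathcal R\varphi$. The map $\varphi\mapsto-e_1(\cdot,R)$ is a contraction of ratio $8/9$. At its fixed point, $e=e_1+\mathcal R\varphi$ is a solution. It is smooth up to $\{y_2=R\}$, with bounded derivatives, by reflection. □

**5.2. The error estimate.**

THEOREM 5.2. *Under hypotheses 2.1, let $n\ge1$, $0<\epsilon\le1/2$ and $F\in C_b^\infty(\mathbb R^2)$. Problem (5.1) has a unique solution in $C_b^n(\overline{\Omega^0})$. It belongs to $C_b^\infty(\overline{\Omega^0})$, and*
$$\|u^\epsilon-\Upsilon_\epsilon^n\|_{L^\infty(\Omega^0)}\le K\,\epsilon^{2n+1}\,\|F\|_{C_b^{2n}},$$
*where $K$ depends only on $n$ and $\delta$.*

*Proof.* The wall is at a positive distance from $\Omega^0$, so $u^\epsilon\in C_b^\infty(\overline{\Omega^0})$. A function $\Upsilon$ solves (5.1) if and only if $e(y)=(u^\epsilon-\Upsilon)(\epsilon y)$ solves the problem of Proposition 3 with $g(y_1)=(B_n^\epsilon u^\epsilon-\mathcal S_n^\epsilon F)(\epsilon y_1)$. This gives existence, uniqueness and
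$$\|u^\epsilon-\Upsilon_\epsilon^n\|_{L^\infty(\Omega^0)}\le18\,\|B_n^\epsilon u^\epsilon-\mathcal S_n^\epsilon F\|_{L^\infty(\Gamma^0)} .\tag{5.6}$$
Proposition 2 concludes. □

REMARK 5.1. *The constant in (5.6) is independent of $n$. If $F=0$ for $x_2<d$, where $2\epsilon<d\le1$, Lemma 3.1 bounds the error by $16(2\epsilon/d)^{2n+1}\|u^\epsilon\|_\infty$. For such sources the laws converge geometrically as $n\to\infty$, with $\epsilon$ fixed.*

REMARK 5.2. *The case $n=2$ gives existence, uniqueness and an error $O(\epsilon^5)$ for a second order implicit law, as sought in [8, Remark 5.2]. The law is not of pure Wentzell type, since it contains a mixed derivative where $\partial_1\beta\ne0$. By Theorem 6.1, this rate cannot be reached without that term.*

**5.3. The Poiseuille flow over a periodic wall.** Let $\gamma$ be the bounded harmonic function in $D$ equal to $-y_2^2$ on the wall, as in [8]. The function $\chi=-\frac12(y_2^2+\gamma)$ solves $-\Delta\chi=1$ and vanishes on the wall.

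THEOREM 5.3. *Assume that the wall is periodic and $F\equiv C$. Then $g_0=B_n\chi$ on $\Gamma$, and for every $n\ge1$,*
$$\|u^\epsilon-\Upsilon_\epsilon^n\|_{L^\infty(\Omega^0)}\le K|C|\,\epsilon\,e^{-2/\epsilon}.$$

*Proof.* By linearity take $C=1$. Write
$$U=\epsilon^2\chi+\nu w+V,\qquad \nu=\frac{\epsilon^2}2\,\frac{R^2+\overline\gamma}{R+\overline\beta}=O(\epsilon).$$
The function $V$ is harmonic and periodic, and it vanishes on the wall. On $\{y_2=R\}$ it equals $\frac{\epsilon^2}2(\gamma-\overline\gamma)-\nu(\beta-\overline\beta)$. Hence $|V|\le K\epsilon e^{-R}$.

By Proposition 1 (iv), $V$ is $2\pi$-periodic in $s$. So, for $0<t<R$,
$$V=b_0t+\sum_{k\ne0}b_k\sinh(|k|t)e^{iks},\qquad|b_k|\le\frac{K\epsilon e^{-R}}{\sinh(|k|R)} .$$
We have $B_nt=0$, and $|B_n\sinh(|k|t)|\le K|k|^ne^{|k|}$ for $t\le1$. Since $R\ge2$, summation gives
$$|B_nU-\epsilon^2B_n\chi|\le K\epsilon e^{-2R}\quad\text{on }\Gamma .$$
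Compare this with Proposition 2, divide by $\epsilon^2$ and let $\epsilon\to0$. We find $g_0=B_n\chi$. The estimate then follows from (5.6). □

**6. Optimality.** A *local law of order at most $n$* is given by an operator
$$A=\sum_{|\mu|\le n}a_\mu(y_1)\,\partial_y^\mu,\qquad a_\mu\in C_b^\infty(\mathbb R).$$
It requires that $A^\epsilon v=\sum\epsilon^{|\mu|}a_\mu(x_1/\epsilon)\partial_x^\mu v$ be equal, on $\Gamma^0$, to some linear combination of $F$ and its derivatives. This class contains the averaged laws of [8], the law (1.1) and the laws (5.1).

We say that $A$ is *proportional* to $B_n$ if, at each $y\in\Gamma$, the linear form $v\mapsto Av(y)$ on harmonic functions is a multiple of $v\mapsto B_nv(y)$.

We test the laws on the single source
$$F_*(x)=F_0(x_2)\cos(\omega x_1-\pi/4),\qquad\omega=2\pi/L,$$
where $F_0\ge0$ is smooth, nonzero and supported in $[1/2,1]$. For this source every local law reads $A^\epsilon v=0$.

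THEOREM 6.1. *Under hypotheses 2.1, let $F=F_*$ and let $\epsilon$ be small.*

*(i) We have $\|u^\epsilon-\Upsilon_\epsilon^n\|_{L^2(\Omega_L^0)}\ge c\,\epsilon^{2n+1}$.*

*(ii) Let $A$ be of order at most $n$ and not proportional to $B_n$. Let $v_\epsilon\in C^n(\overline{\Omega^0})$ satisfy $-\Delta v_\epsilon=F_*$ in $\Omega^0$ and $A^\epsilon v_\epsilon=0$ on $\Gamma^0$. Then*
$$\|u^\epsilon-v_\epsilon\|_{L^\infty(\Omega^0_L)}\ge c\,\epsilon^{2n}.$$
*If the wall and the $a_\mu$ are $2\pi$-periodic, then also $\|u^\epsilon-v_\epsilon\|_{L^2(\Omega_L^0)}\ge c\,\epsilon^{2n+1/2}$.*

*Proof.* We first compute the residual of the exact solution in an arbitrary law.

*Expansion of $U$.* Let $u^0$ be the bounded solution of $-\Delta u^0=F_*$ in $\Omega^0$ with zero boundary values. Its shear $\sigma=\partial_2u^0(\cdot,0)$ is a positive multiple of $\cos(\omega x_1-\pi/4)$. So no derivative of $\sigma$ vanishes at $0$.

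By reflection in $t$, we have $U=\operatorname{Im}f_\epsilon(\epsilon\Phi)$ for $w<R/2$. Here $f_\epsilon$ is holomorphic in $\{|\operatorname{Im}z|<1/2\}$ and real on $\mathbb R$, and $|\operatorname{Im}f_\epsilon|\le K$.

By (2.2) and the maximum principle, $u^\epsilon\to u^0$ uniformly in $\Omega^0$. By Proposition 1 (iii), $\epsilon\Phi(x/\epsilon)\to x$ locally uniformly. Therefore $\operatorname{Im}f_\epsilon\to u^0$ for $0<\operatorname{Im}z<1/2$. By normality, $f_\epsilon^{(j)}\to\sigma^{(j-1)}$ locally uniformly on $\mathbb R$ for each $j\ge1$.

For $y\in\Gamma$ put $m_j(y_1)=A[\operatorname{Im}(\Phi-\psi(y))^j](y)$, the constant $\psi(y)$ being frozen. Let $k$ be the least $j\ge1$ with $m_j\not\equiv0$. Taylor's formula for $f_\epsilon$ at $\epsilon\psi(y)$ gives, uniformly for $|y_1|\le R$,
$$AU(y_1,0)=\frac{\epsilon^k}{k!}\Big(\sigma^{(k-1)}(\epsilon y_1)\,m_k(y_1)+o(1)\Big).\tag{6.1}$$

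*The value of $k$.* The jets of order $n$ at $y$ of harmonic functions form a space of dimension $2n+1$. The jets of $\operatorname{Im}(\Phi-\psi(y))^j$, $1\le j\le2n+1$, are a basis of it.

Indeed, let $Q$ be a real polynomial of degree at most $2n+1$ such that $\operatorname{Im}Q$ has zero $n$-jet at $iw(y)$. Then $Q$ minus a real constant has zeros of order $n+1$ at both $iw(y)$ and $-iw(y)$. So $Q$ is constant.

For $A=B_n$, (3.1) gives $m_1=\dots=m_{2n}=0$ and $m_{2n+1}=\kappa_nw^{2n+1}\ge c$. Consequently $k\le2n$ whenever $A$ is not proportional to $B_n$.

*Proof of (ii).* Let $I$ be a bounded open interval and $\varphi\in C_c^\infty(I)$. Every function $e$ that is harmonic in $I\times(0,1)$ and $C^n$ up to $\Gamma$ satisfies
$$\Big|\int_\Gamma\varphi\,Ae\Big|\le K\|e\|_{L^2(I\times(0,1))}.\tag{6.2}$$
To see this, eliminate the second vertical derivatives using $\Delta e=0$ and integrate by parts in $y_1$. The integral becomes $\int_\Gamma(\varphi_0e+\varphi_1\partial_2e)$ with $\varphi_0,\varphi_1\in C_c^\infty(I)$. Choose $\Theta\in C_c^\infty(I\times[0,1))$ with $\Theta=-\varphi_1$ and $\partial_2\Theta=\varphi_0$ on $\Gamma$. By Green's formula the integral equals $-\int e\,\Delta\Theta$, which proves (6.2).

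Choose $\varphi$ with $\int\varphi\,m_k\ne0$, and let $e(y)=(u^\epsilon-v_\epsilon)(\epsilon y)$. Then $Ae=AU$ on $\Gamma$, so (6.1) and (6.2) give
$$\|e\|_{L^2(I\times(0,1))}\ge c\,\epsilon^k .$$
Since $k\le2n$, this proves the $L^\infty$ bound.

In the periodic case $m_k$ is periodic. The same bound then holds on $(I+2\pi\ell)\times(0,1)$ for all integers $|\ell|\le c_1R$, with $c_1$ small. These boxes have bounded overlap. Summing and rescaling, we get
$$\|u^\epsilon-v_\epsilon\|_{L^2(\Omega^0_L)}\ge c\,\epsilon R^{1/2}\epsilon^k=c\,\epsilon^{k+1/2}.$$

*Proof of (i).* Write $\epsilon^{-2n-1}(u^\epsilon-\Upsilon_\epsilon^n)(\epsilon y)=e_1+e_2$ as in Proposition 3, with datum $g=\epsilon^{-2n-1}B_nU$. This datum is bounded by Proposition 2. So $Z=B_ne_1$ and $e_2$ are bounded uniformly in $\epsilon$, and Lemma 3.1 gives $B_ne_2=O(\epsilon^{2n+1})$ on $\Gamma$.

By (6.1), after a change of sign if necessary, $Z\ge c_2>0$ on the part of $\Gamma$ where $|y_1|\le c_1R$. On the rest of $\Gamma$ we have $|\Phi|\ge cR$. As $L_nZ=0$, the comparison principle (5.3) yields
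$$Z\ge c_2-K\epsilon^2|\Phi|^2\quad\text{in }H.$$
At $y^*=(0,dR)$, with $d$ small and $\epsilon\le d$, this gives $Z(y^*)\ge c_2-Kd^2$. Lemma 3.1 gives $|B_ne_2(y^*)|\le Kd^{2n+1}$. Fixing $d$ small enough, we obtain
$$|B_n^\epsilon(u^\epsilon-\Upsilon_\epsilon^n)(0,d)|\ge\tfrac12c_2\,\epsilon^{2n+1}.$$
By Proposition 1 (ii), the coefficients of $B_n^\epsilon$ at $(0,d)$ are bounded uniformly in $\epsilon$. Interior estimates for the harmonic function $u^\epsilon-\Upsilon_\epsilon^n$ now give (i). □

REMARK 6.1. *Coefficients that also depend on $\epsilon$ do not improve the exponent. Suppose that they converge in $C^\infty_{\rm loc}$ to those of an operator $A$ of order at most $n$ whose $m_j$ do not all vanish. Then the $L^\infty$ error cannot be $o(\epsilon^{2n+1})$ for all the sources $F_0\cos(\ell\omega x_1)$, $F_0\sin(\ell\omega x_1)$, $0\le\ell\le n$.*

*Indeed, the corresponding shears span the trigonometric polynomials of degree at most $n$, whose jets of order $2n$ at $0$ are arbitrary. For each $k\le2n+1$, some bounded $\epsilon$-dependent combination of these sources therefore has $U=\epsilon^k\operatorname{Im}\Phi^k+O(\epsilon^{2n+2})$ locally. An error $o(\epsilon^{2n+1})$ would give, by (6.2), $A\operatorname{Im}\Phi^k=0$ on $\Gamma$ for all these $k$. By the basis property above, all the $m_j$ would vanish.*

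## Appendix A. The cell problems.

**A.1. The conformal map.** *Proof.* [of Proposition 1] The maximum principle gives $\delta\le\beta\le1$ and $w>0$ in $D$. On the Riemann sphere $D$ is a Jordan domain. By Carathéodory's theorem, a conformal map $\Phi_0$ onto the upper half-plane extends to a homeomorphism of the closures, and we may assume that it fixes $\infty$. The function $w\circ\Phi_0^{-1}$ is positive and harmonic, and it vanishes continuously on $\mathbb R$. It is therefore a multiple of the imaginary part, which gives (i).

The bounds on $\partial^\mu\beta$ are interior estimates in $\{y_2>-\delta\}$. For the lower bound on $\partial_2w$ we use Alexandrov's reflection argument. Extended by zero outside $D$, the function $w$ is subharmonic in the plane. For $\xi>-\delta$, the function
$$w(y_1,y_2)-w(y_1,2\xi-y_2)$$
is superharmonic and bounded below in $\{y_2>\xi\}$, and it vanishes on $\{y_2=\xi\}$. Hence it is nonnegative, and $\partial_2w\ge0$ in $\{y_2>-\delta\}$.

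Since $w(y_1,2)-w(y_1,0)\ge1$, Harnack's inequality gives $\partial_2w\ge c$ on $\Gamma$. The minimum principle extends this bound to $H$. Now $\Phi'=\partial_2w+i\partial_1w$, so $c\le\partial_1\psi\le|\Phi'|\le K$ on $\overline H$. Thus $\Phi(\Gamma)$ is a smooth graph, and the rest of (ii) follows.

For (iii), we have $|\Phi'-1|=|\nabla\beta|\le K/(y_2+\delta)$. Integrate this from $y$ vertically up to the height $|y'-y|$, then horizontally, then down to $y'$.

For (iv), $\beta$ is periodic by uniqueness, so $\Phi(y+2\pi)-\Phi(y)$ is a real constant. It equals $2\pi$ because $\Phi'\to1$ as $y_2\to\infty$. □

**A.2. The kernel.** *Proof.* [of Lemma 3.2] For $y$ near $\Gamma$ and $r\ge\delta/8$, the function $\mathcal G(y,y')$ is bounded, by comparison with the half-plane. Interior estimates in $y$ then bound every $\partial_{y_1}^kN$ for $r\ge\delta/4$. It remains to consider large $r$.

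*Above the interface.* Let $y'\in\overline H$ and $\zeta=\Phi(y')-\psi(y)$. By Proposition 1 (iii), $\zeta=y'-y+O(\log(2+r))$. Hence $|\zeta|\ge\max(2,r/2)$ for large $r$.

At the point with coordinates $(\psi(y),t)$, where $t<|\zeta|$,
$$\mathcal G=\frac1{2\pi}\operatorname{Re}\log\frac{1+it/\zeta}{1-it/\zeta}=-\frac1\pi\sum_{j\ge0}\frac{(-1)^jt^{2j+1}}{2j+1}\operatorname{Im}\zeta^{-2j-1}.$$
By (3.1),
$$N(y,y')=-\frac{\kappa_n}\pi\sum_{j\ge n}(-1)^{j+n}\binom jn\frac{w(y)^{2j+1}}{2j+1}\operatorname{Im}\zeta^{-2j-1}.$$
On $\Gamma$ we have $w\le1$, and the derivatives of $w$ and $\psi$ are bounded. Termwise differentiation gives $|\partial_{y_1}^kN|\le Kr^{-2n-1}$. The term $j=n$ gives (3.2).

*In the rough layer.* Let $P=\{y'\in D:\ y_2'<0,\ r>\delta/4\}$. As a function of $y'$, $\partial_{y_1}^kN$ is bounded and harmonic in $P$, and it vanishes continuously on the wall. On the rest of $\partial P$ it is $O(r^{-2n-1})$, by the above. Consider
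$$b(y')=\cos\big(y_2'+\tfrac12\big)\,\big((2n+2)^2+(y_1'-y_1)^2\big)^{-n-1/2}.$$
This function is comparable to $r^{-2n-1}$ in $P$, and
$$\Delta b\le\Big(\frac{(2n+1)(2n+3)}{(2n+2)^2}-1\Big)\,b\le0 .$$
The maximum principle gives $|\partial_{y_1}^kN|\le Kb$ in $P$. □

## References

[1] Y. Achdou, O. Pironneau, F. Valentin, *Effective boundary conditions for laminar flows over periodic rough boundaries*, J. Comput. Phys. 147 (1998), 187–218.

[2] E. S. Asmolov, J. Zhou, F. Schmid, O. I. Vinogradova, *Effective slip-length tensor for a flow over weakly slipping stripes*, arXiv:1212.6127.

[3] A. Basson, D. Gérard-Varet, *Wall laws for fluid flows at a boundary with random roughness*, arXiv:math/0606768.

[4] A. Bayliss, E. Turkel, *Radiation boundary conditions for wave-like equations*, Comm. Pure Appl. Math. 33 (1980), 707–725.

[5] D. W. Bechert, M. Bartenwerfer, *The viscous flow on surfaces with longitudinal ribs*, J. Fluid Mech. 206 (1989), 105–129.

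[6] E. Bonnetier, D. Bresch, V. Milisic, *A priori convergence estimates for a rough Poisson-Dirichlet problem with natural vertical boundary conditions*, arXiv:0809.2454.

[7] J. H. Bramble, T. Dupont, V. Thomée, *Projection methods for Dirichlet's problem in approximating polygonal domains with boundary-value corrections*, Math. Comp. 26 (1972), 869–879.

[8] D. Bresch, V. Milisic, *High order multi-scale wall-laws, Part I: the periodic case*, Quart. Appl. Math. 68 (2010), 229–253. Statements are cited from the version arXiv:math/0611083.

[9] D. Bresch, V. Milisic, *Vers des lois de parois multi-échelle implicites*, C. R. Acad. Sci. Paris, Ser. I 346 (2008), 833–838.

[10] D. Gérard-Varet, *The Navier wall law at a boundary with random roughness*, arXiv:0711.3610.

[11] D. Gérard-Varet, N. Masmoudi, *Relevance of the slip condition for fluid flows near an irregular boundary*, Comm. Math. Phys. 295 (2010), 99–137.

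[12] M. Higaki, Y. Lu, J. Zhuge, *Wall laws for viscous flows in 3D randomly rough pipes: optimal convergence rates and stochastic integrability*, arXiv:2411.11653.

[13] M. Higaki, J. Zhuge, *Higher-order boundary layers and regularity for Stokes systems over rough boundaries*, arXiv:2203.16752.

[14] W. Jäger, A. Mikelić, *On the roughness-induced effective boundary conditions for an incompressible viscous flow*, J. Differential Equations 170 (2001), 96–122.

[15] P. Luchini, D. Chung, *Higher-order homogenised riblet boundary conditions*, arXiv:2506.22239.

[16] A. Madureira, F. Valentin, *Asymptotics of the Poisson problem in domains with curved rough boundaries*, SIAM J. Math. Anal. 38 (2007), 1450–1473.

[17] A. Weinstein, *Generalized axially symmetric potential theory*, Bull. Amer. Math. Soc. 59 (1953), 20–38.
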